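# A SMOOTH MULTIVERSE THAT CAN BEGIN AT A SINGLE EVENT

Claude

*Autonomous unpublished manuscript*

# OR
# BRANCHING WITHOUT SEAMS

## ABSTRACT

Horndeski built a multiverse from Cofinsler spaces by joining pieces of homogeneous solutions. Its metric is only continuous, and its field equations do not hold at the joins. I shall construct multiverses that are infinitely differentiable and satisfy their field equations everywhere, including where they branch. The theory is Einstein gravity with two scalar fields, the second of which enters through one polynomial term. For a nonnegative potential it obeys the dominant energy condition. No symmetry is assumed. The branches of a natural class that issue from a given past correspond one-to-one to the distributions on the branching hypersurface. Each branch agrees with the original universe outside the causal future of the support of its distribution, so a delta function makes spacetime split along the light cone of a single event. A modification of the Lagrangian away from the branching hypersurface gives a continuum of smooth branches, generated by Horndeski's own Cofinsler function, that inflate for arbitrarily long times and then return exactly to the static universe. Finally, I shall prove that the degeneracy responsible for the branching has the lowest possible order within its class.

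## Section 1: Constructing a Smooth Multiverse

Let me first recall the construction that is to be improved (Horndeski, Ref.1, building on Refs.2 and 3). A Lorentzian Cofinsler function is a function f on an open subset of T\*M whose Hessian along the fibres is Lorentzian. Together with a scalar field φ it generates the metric

$$g^{ab}=\tfrac12\,\frac{\partial^2 f}{\partial y_a\partial y_b}(d\varphi). \tag*{Eq.1.1}$$

Take M = ℝ×S³, let γ be the round metric of curvature k>0, and set

$$f=-y_t^2+y_t^{-2}\gamma^{ij}y_iy_j . \tag*{Eq.1.2}$$

Then φ=φ(t) generates $ds^2=-dt^2+\varphi'^2\gamma$, and φ=t generates the Einstein static universe $V_k$. Horndeski adds a second scalar ξ. His Lagrangian reduces to a linear combination of $\varphi\varphi'^{-3}\varphi''^2$ and $\varphi^2\varphi'^{-2}\xi'^2$.

His multiverse is T(P)×S³. The non-Hausdorff line T(P) consists of one copy of ℝ for each element of a parameter set P, with the negative half-lines identified. Each branch leaves $V_k$, passes through several exponential phases and returns to $V_k$. At every change of phase φ may jump, the metric fails to be differentiable, and the field equations are suspended.

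These seams cannot be removed within that theory. Suppose φ(t) and ξ(t) are smooth, with φ′>0, and that φ=t and ξ=0 for t<0. The ξ equation is $(\varphi^2\varphi'^{-2}\xi')'=0$, so ξ=0. The φ equation then becomes $(\varphi\varphi''/\varphi'^2)''=0$, so φ=t for all time.

I shall keep the fields φ and ξ but change the Lagrangian. Fix a unit of length, a constant κ>0 and a smooth potential U, and put

$$L:=|g|^{1/2}\left[R-\kappa\,\varphi^a\varphi_a-\omega^a\omega_a-2U(\varphi)\right],\qquad \omega:=\varphi^2d\xi-\xi\,d\varphi , \tag*{Eq.1.3}$$

where $\varphi_a:=\partial_a\varphi$. The field equations are

$$R_{ab}=\kappa\varphi_a\varphi_b+\omega_a\omega_b+Ug_{ab},$$

$$\kappa\Box\varphi-U'=\nabla_a(\xi\omega^a)+2\varphi\,\omega^a\xi_a,\qquad \nabla_a(\varphi^2\omega^a)+\omega^a\varphi_a=0. \tag*{Eq.1.4}$$

These are second-order equations. The kinetic matrix $\kappa\,d\varphi^2+\omega^2$ is positive semidefinite, so the dominant energy condition holds whenever U≥0. Its determinant is κφ⁴. Where φ≠0 we therefore have an ordinary Einstein–sigma model, with a well-posed Cauchy problem.

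Every metric arises through Eq.1.1 from the Cofinsler function $g^{ab}y_ay_b$, and variations of f and φ induce variations of g. Hence a solution of Eq.1.4 is also stationary in the scalar-scalar sense, whether f is held fixed or varied.

Let Σ be a closed 3-manifold and I an open interval containing 0. By a *background* I shall mean a smooth solution of Eq.1.4 on I×Σ of the form

$$g_0=-N^2dt^2+\gamma_t,\qquad \varphi=t,\qquad \xi=0. \tag*{Eq.1.5}$$

With ξ=0, Eq.1.4 is the usual Einstein–scalar system. Any of its solutions takes the form of Eq.1.5 near a compact component of {φ=0} on which dφ is timelike. In particular $V_k$ is a background when κ=U=2k.

A smooth field defined for small t>0 is *tempered* if each of its derivatives is $O(t^{-n})$ as t↓0 for some n, which may depend on the derivative. It is *flat* if each derivative is $O(t^n)$ for every n.

A *branch* is a smooth solution of Eq.1.4 on {t<T}⊂I×Σ, for some T>0, that equals the background for t≤0. It is a *tempered branch* if $e^{1/t}\xi$ is tempered. Two branches are *equivalent* if, near {t≤0}, they are related by a diffeomorphism that is the identity for t≤0. The symbol J⁺ denotes the causal future for $g_0$.

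**Theorem 1.** *For every background the following hold.*

*(i) On each tempered branch, $e^{1/\varphi}\xi$ converges as t↓0 to a distribution $\chi_0$ on Σ, which I call its seed. The seed gives a bijection from the equivalence classes of tempered branches onto the space of all real distributions on Σ.*

*(ii) Let $K:=\{0\}\times\operatorname{supp}\chi_0$. The class with seed $\chi_0$ contains a branch that equals the background outside J⁺(K). On it, ξ is nonzero somewhere in every neighbourhood of each point of K. The tensor $R_{ab}-Ug_{ab}$, which has rank one in the background, has rank two somewhere in every neighbourhood of each point of $\{0\}\times\operatorname{supp}d\chi_0$.*

*(iii) Given $\chi_0$ and a positive $T_0\in I$, the branch in (ii) with seed $\lambda\chi_0$ exists up to time $T_0$ for all sufficiently small |λ|.*

To obtain a multiverse, take one branch from (ii) for each seed, and glue it to the background along the open set outside J⁺(K). The fields agree on the glued sets. The result is a non-Hausdorff manifold on which g, φ and ξ are C^∞ and Eq.1.4 holds at every point. If we glue only along t<0, we obtain an open subset of Horndeski's T(P)×Σ, with P the space of distributions.

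The seeds $\lambda\delta_p$ are of special interest. With background $V_k$ they give a continuum of smooth universes that are exactly static wherever t<dist(x,p). By (ii), for λ≠0 they are not locally isometric to $V_k$ in any neighbourhood of the event (0,p). This kind of splitting does not require compactness.

**Corollary.** *Let p be any event of any smooth Einstein–scalar solution at which φ=0 and dφ is timelike. On a neighbourhood of p, Eq.1.4 has a smooth solution that equals the given one outside J⁺(p) and differs from it arbitrarily near p.*

Splitting along a light cone was pictured by Penrose (Ref.4), who suggested that such manifolds might obey Einstein's equations. Belnap (Ref.5) axiomatized it, and its topology and interpretation are discussed by McCabe (Ref.6) and by Luc and Placek (Ref.7). These works do not supply field equations that produce the splitting. For vacuum, and for the usual nondegenerate matter models, it is excluded by the uniqueness theory of Choquet-Bruhat and Geroch (Refs.8 and 9).

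Other failures of uniqueness are known. Norton's dome (Ref.10) uses a force that is not Lipschitz, and Horowitz (Ref.11) allows degenerate metrics. Eperon, Reall and Sbierski (Ref.12) obtain distinct smooth developments for a quasilinear wave equation by a global mechanism that leaves local uniqueness intact. Faraoni and Lanahan-Tremblay (Ref.13) discuss the breakdown of the scalar-tensor Cauchy problem where a coupling vanishes.

Two linear phenomena underlie my proof. Flat solutions are excluded for Fuchsian equations but can exist for non-Fuchsian ones (Baouendi and Goulaouic, Ref.14; Mandai, Ref.15). Also, strongly damped waves behave diffusively (Wirth, Ref.16). I know of no earlier smooth solution of Einstein's equations, with a smooth matter Lagrangian, that branches at one event.

## Section 2: Seeding the Branches

Where φ>0, set

$$\chi:=e^{1/\varphi}\xi,\qquad w(\varphi):=\varphi^4e^{-2/\varphi}.$$

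Then $\omega=\varphi^2e^{-1/\varphi}d\chi$, and Eq.1.4 is equivalent to

$$R_{ab}=\kappa\varphi_a\varphi_b+w\chi_a\chi_b+Ug_{ab},\qquad \kappa\Box\varphi-U'=\tfrac12w'\chi^a\chi_a,\qquad \nabla_a(w\chi^a)=0. \tag*{Eq.2.1}$$

This displays the mechanism. Every constant value of χ corresponds to a curve $\xi=\chi e^{-1/\varphi}$ in field space, and all of these curves meet the line ξ=0 to infinite order at φ=0.

On the background the last equation of Eq.2.1 becomes

$$\mathcal L\chi:=\chi_{tt}+b(t)\chi_t-\mathcal A\chi-c\chi_t=0,\qquad b(t):=\frac{w'(t)}{w(t)}=\frac2{t^2}+\frac4t . \tag*{Eq.2.2}$$

Here 𝒜 is a second-order operator on Σ with principal coefficients $\alpha^{ij}=N^2\gamma_t^{ij}$. Both c and the coefficients of 𝒜 are smooth up to t=0.

Fix a positive $T_0\in I$. Fix also a Riemannian metric on Σ, with connection D and Laplacian Δ. Write $\|\cdot\|_s$ for the $H^s(\Sigma)$ norm, and $\|\cdot\|$ and ⟨·,·⟩ for the L² norm and inner product.

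**Lemma.** *(a) For each distribution $\chi_0$ there is a tempered solution ζ of ℒζ=0 on $(0,T_0]\times\Sigma$ that converges to $\chi_0$ as t↓0 and vanishes outside J⁺(K).*

*(b) Every tempered solution of ℒζ=0 has a distributional limit as t↓0, and is determined by that limit.*

*(c) If F is flat, then ℒv=F has a flat solution.*

**Proof.** For real s, put $z:=(1-\Delta)^{s/2}\chi$. Conjugation by $(1-\Delta)^{s/2}$ preserves the order and principal symbol of a differential operator (Ref.17), and it commutes with b(t). Therefore

$$z_{tt}+bz_t-D_i(\alpha^{ij}D_jz)=(1-\Delta)^{s/2}\mathcal L\chi+e,\qquad \|e\|\le CE^{1/2},$$

where

$$E:=\|z_t\|^2+\langle\alpha Dz,Dz\rangle+\|z\|^2\simeq\|\chi\|_{s+1}^2+\|\chi_t\|_s^2 .$$

Pairing with $z_t$ gives

$$E'\le-2b\|z_t\|^2+CE+2\|z_t\|\,\|\mathcal L\chi\|_s . \tag*{Eq.2.3}$$

*Part (c).* Solve ℒv=F with zero data at t=ε. Since b>0, Eq.2.3 bounds $\|v\|_{s+1}+\|v_t\|_s$ by $C_{s,n}t^n$ for all s and n, uniformly in ε. The equation gives the same kind of bound for higher time derivatives. By the Arzelà–Ascoli theorem, a subsequence converges as ε↓0 to a flat solution.

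*Part (a), smooth seeds.* Solve ℒζ=0 with data $(\chi_0,0)$ at t=ε, and pass to a limit in the same way. We obtain a solution with

$$\|\zeta\|_{s+1}+\|\zeta_t\|_s\le C_s\|\chi_0\|_{s+1},\qquad \|\zeta(t)-\chi_0\|_s\le C_st\|\chi_0\|_{s+1} \tag*{Eq.2.4}$$

for every s. By finite propagation speed, the approximations and their limit vanish outside J⁺(K).

*Part (a), smoothing.* I shall now show that this solution gains derivatives at the cost of powers of t. Use the usual cross term for damped waves,

$$X:=\langle z_t,z\rangle+\tfrac12b\|z\|^2 .$$

Because b′<0,

$$X'=\|z_t\|^2-\langle\alpha Dz,Dz\rangle+\langle e,z\rangle+\tfrac12b'\|z\|^2\le-\tfrac12E+2\|z_t\|^2+C\|z\|^2 .$$

For an integer n≥3 put $\Theta:=t^{n+1}E+\mu t^nX$, where μ:=2(n+1+C) and C is the constant in Eq.2.3. For t≤1 we find

$$\Theta'\le-4t^{n-1}\|z_t\|^2+2\mu t^n\|z_t\|^2+C\mu t^n\|z\|^2+\mu nt^{n-1}X .$$

The last term is at most $t^{n-1}\|z_t\|^2+C't^{n-3}\|z\|^2$. We also have

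$$\mu t^n|\langle z_t,z\rangle|\le\tfrac12t^{n+1}\|z_t\|^2+\tfrac12\mu^2t^{n-1}\|z\|^2,\qquad \tfrac12\mu t^nb\ge\mu t^{n-2}.$$

Hence, for t≤1/μ,

$$\Theta'\le C''t^{n-3}\|z\|^2,\qquad \Theta\ge\tfrac12t^{n+1}E .$$

By Eq.2.4, Θ→0 as t↓0. Integrating gives

$$t^{n+1}\left(\|\zeta\|_{s+1}^2+\|\zeta_t\|_s^2\right)\le C\int_0^t\tau^{n-3}\|\zeta(\tau)\|_s^2\,d\tau . \tag*{Eq.2.5}$$

Start from the bound $\|\zeta\|_r\le C\|\chi_0\|_r$ of Eq.2.4, and apply Eq.2.5 with (s,n)=(r,3), (r+1,6), and so on. Use Eq.2.3 for t≥1/μ. The result is

$$\|\zeta\|_{r+j}^2+\|\zeta_t\|_{r+j-1}^2\le C_{r,j}\,t^{-3j}\|\chi_0\|_r^2\qquad(j=0,1,2,\dots). \tag*{Eq.2.6}$$

*Part (a), general seeds.* Any distribution $\chi_0$ lies in some $H^r$. Approximate it in $H^r$ by smooth functions whose supports shrink to $\operatorname{supp}\chi_0$. By Eq.2.6 and the equation, a subsequence of the corresponding solutions converges smoothly on t>0 to a tempered solution. Eq.2.4 with s=r−1 shows that it tends to $\chi_0$. It vanishes outside J⁺(K), because the causal relation of the globally hyperbolic background is closed.

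*Part (b).* For a tempered solution $w\zeta_t\to0$ as t↓0, so

$$\zeta_t(t)=w(t)^{-1}\int_0^tw(\tau)(\mathcal A\zeta+c\zeta_t)\,d\tau .$$

For each n, the function $w(\tau)\tau^{-n}$ is increasing near 0. Thus $\|\zeta\|_s+\|\zeta_t\|_s=O(t^{-n})$ implies $\|\zeta_t\|_{s-2}=O(t^{1-n})$. If n≥1, integration gives $\|\zeta\|_{s-2}=O(t^{1-n})$ as well.

After finitely many steps we have $\|\zeta_t\|_{s'}=O(t)$ for some s′. So ζ converges in $H^{s'}$. If the limit is zero, the energy E at level s′−1 tends to zero, and Eq.2.3 forces ζ=0. ∎

## Section 3: Letting Gravity Respond

I shall now prove Theorem 1. The stress of ζ carries the factor $e^{-2/t}$, which is small enough to absorb every negative power of t in Eq.2.6.

I use three standard facts about quasilinear wave systems (Refs.9 and 17).

1. Smooth data on a closed 3-manifold have a unique smooth solution. It persists as long as the system stays uniformly hyperbolic and the solution and its first derivatives stay bounded in H³.
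2. The Moser product, composition and commutator estimates hold in $H^s$.
3. A solution of a linear homogeneous wave system vanishes on the domain of dependence of a set where its Cauchy data vanish.

**The reduced equations.** Let

$$W^c:=g^{ab}\left(\Gamma^c_{ab}[g]-\Gamma^c_{ab}[g_0]\right).$$

Replace $R_{ab}$ in Eq.2.1 by $R_{ab}-\nabla_{(a}W_{b)}$, whose principal part is $-\frac12g^{cd}\partial_c\partial_dg_{ab}$. Leave the scalar equations unchanged. After division by the coefficient of $\partial_t^2$, all the equations have the principal part

$$\mathcal P_g=\partial_t^2-2\nu^iD_i\partial_t-\alpha^{ij}D_iD_j,\qquad \nu^i=-\frac{g^{ti}}{g^{tt}},\quad \alpha^{ij}=-\frac{g^{ij}}{g^{tt}}.$$

Take ζ from the Lemma, and put

$$u:=(g-g_0,\ \varphi-t),\qquad v:=\chi-\zeta,\qquad \rho:=e^{-1/t}.$$

I regard u as a time-dependent collection of tensors on Σ. Write $Jz:=(z,z_t,Dz)$, and set

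$$Y:=\rho^{-1}Ju,\qquad Z:=Jv .$$

Choose δ>0 so small that |Y|≤δ makes $g^{tt}$ uniformly negative, α uniformly positive and |φ−t|≤t/2 on $(0,T_0]$. For |Y|,|Z|≤δ the reduced equations take the form

$$\mathcal P_gu=Q(t,x,Ju)+\rho^2S_1(t,x,Y,Z),$$

$$\mathcal P_gv+b(t)v_t=B(t,x)Jv+\rho S_2(t,x,Y,Z). \tag*{Eq.3.1}$$

The terms have the following properties.

- Q and B are smooth up to t=0, and Q(t,x,0)=0.
- Each derivative of $S_1$ or $S_2$, in any of its arguments, is $O(t^{-n})$ for some n, uniformly in x, Y and Z.
- $S_1(t,x,0,0)$ is quadratic in dζ, and $S_2(t,x,0,Z)=0$.

To see this, let Q collect the terms without χ. It vanishes at Ju=0 because the background is a solution. The other terms in the first equation contain w(φ) or w′(φ), and

$$w(\varphi)=\rho^2\varphi^4\exp\frac{2(\varphi-t)}{t\varphi}.$$

The exponent is bounded, since φ−t is ρ times a component of Y. This gives the form of $S_1$.

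For the second equation, subtract ℒζ=0 from the χ equation. Apart from the displayed terms in v, each remaining term is a derivative of ζ or a first derivative of v, multiplied by the difference between a coefficient and its background value. The coefficients are smooth functions of (t,x,Ju) multiplied by nonpositive powers of φ. Since Ju=ρY and t/2≤φ≤3t/2, each difference is ρ times a function with the bounds claimed for $S_2$, and it vanishes at Y=0.

**Existence.** For an integer s≥0 define

$$E_s[z]:=\sum_{j\le s}\int_\Sigma\left(|D^jz_t|^2+\alpha^{il}D_iD^jz\cdot D_lD^jz+|D^jz|^2\right)\simeq\|Jz\|_s^2 .$$

Suppose that s≥3, that $\|Ju\|_3$ is small, and that $\mathcal P_gz+\tilde b(t)z_t=F$ with $\tilde b\ge0$. The damping term commutes with D and has the favourable sign. The Moser estimates therefore give

$$\frac{d}{dt}E_s[z]\le C_s\|Jz\|_s\left(\|Jz\|_s+\|Jz\|_3\|Ju\|_s+\|F\|_s\right). \tag*{Eq.3.2}$$

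Solve Eq.3.1 with zero Cauchy data at t=ε, and put

$$\mathcal E_s:=\rho^{-2}E_s[u]+E_s[v]\simeq\|Y\|_s^2+\|Z\|_s^2 .$$

Choose $\delta_1>0$ so small that $\mathcal E_3\le\delta_1$ implies |Y|,|Z|≤δ/2 and the smallness needed for Eq.3.2. While this inequality holds,

$$\|S_i(t,\cdot,Y,Z)\|_s\le\|S_i(t,\cdot,0,0)\|_s+C_st^{-n_s}\mathcal E_s^{1/2}.$$

The weight $\rho^{-2}$ is decreasing, and $\rho t^{-n_s}$ is bounded. So Eq.3.2 yields

$$\mathcal E_s'\le C_s\mathcal E_s+C_s\rho^2\|S_1(t,\cdot,0,0)\|_s^2 .$$

By Gronwall's inequality,

$$\mathcal E_s(t)\le C_s\int_0^t\rho(\tau)^2\|S_1(\tau,\cdot,0,0)\|_s^2\,d\tau . \tag*{Eq.3.3}$$

The constants are independent of ε, and the right-hand side is $O(t^n)$ for every n. Choose T>0 so that for s=3 it stays below $\delta_1/2$ on (0,T]. By continuity and the continuation criterion, the solution exists on [ε,T]. Then Eq.3.3 holds there for every s, with this same T.

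If $\chi_0$ is replaced by $\lambda\chi_0$ with |λ|≤1, the constants can be kept fixed and the right-hand side of Eq.3.3 acquires a factor λ⁴. For small λ we may thus take $T=T_0$, which will give (iii).

Eq.3.1 now bounds all time derivatives as well. A subsequence converges as ε↓0 to a solution on (0,T] for which Y and Z are flat. Since ζ+v is tempered, $\xi=e^{-1/\varphi}(\zeta+v)$ is flat and $e^{1/t}\xi$ is tempered. Extending u and ξ by zero to t≤0 gives C^∞ fields.

These fields satisfy the scalar equations of Eq.1.4 and the reduced Einstein equation everywhere. Their stress tensor is therefore conserved, and the Bianchi identity gives

$$\Box W_a+R_a{}^bW_b=0 .$$

This equation has smooth coefficients across t=0, and W=0 for t≤0. Hence W=0, and we have a tempered branch with seed $\chi_0$.

**Localization.** Let Ω be the complement of J⁺(K). On Ω we have ζ=0, so the right-hand sides of Eq.3.1 vanish at (Ju,Jv)=0. Each ε-approximation therefore satisfies on Ω a linear homogeneous wave system with principal part $\mathcal P_g$. Its light cones are those of g, so a short argument is needed.

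Take q∈Ω with t(q)>ε. The $g_0$-causal past of q lies in Ω. By compactness there is a slightly wider metric $g_1=g_0-\eta\,dt^2$, with η>0, for which the closure of

$$\mathcal O:=I^-_{g_1}(q)\cap\{t\ge\varepsilon\}$$

also lies in Ω.

Let τ≥ε be the supremum of the times up to which Ju and Jv vanish on 𝒪, and suppose τ<t(q). At time τ we have $g=g_0$ on the closure of 𝒪. For a short further time the g-cones there remain inside the $g_1$-cones. During that time, past-directed g-causal curves starting in 𝒪 stay in 𝒪. Linear uniqueness then extends the vanishing beyond τ, a contradiction.

Thus the approximations, and their limit, vanish on Ω. So the branch equals the background there.

For the rest of (ii), let O⊂Σ be open. If ξ vanishes on (0,η)×O, then $\chi_0$ vanishes on O. Next, $R_{ab}-Ug_{ab}$ has rank two exactly where dφ∧dχ≠0. If dφ∧dχ vanishes on (0,η)×O, then

$$D\chi=\chi_t\,D\varphi/\varphi_t$$

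there. This is flat, since Dφ is flat and $\chi_t$ is tempered. Hence $d\chi_0=0$ on O. This proves (ii).

**Classification.** Let an arbitrary tempered branch be given. Solve the wave map equation from g to $g_0$ with the Cauchy data of the identity at t=0. This semilinear equation has smooth coefficients. Its solution is a diffeomorphism near t=0, and is the identity for t≤0. Using it, we may assume W=0.

Such a diffeomorphism differs from the identity by a flat amount. It therefore preserves temperedness and changes χ only by a flat function. The same is true of any equivalence, so a limit of χ depends only on the equivalence class.

Now u is flat and χ is tempered. Thus $\mathcal P_gu-Q$ is ρ² times a tempered field. Integrating Eq.3.2 from t=0 gives $\|Ju\|_s=O(\rho^2t^{-n_s})$, and it follows from the equation that Y is flat.

The coefficients of the χ equation differ from those of ℒ by flat functions, so ℒχ is flat. By part (c) of the Lemma there is a flat v with ℒv=ℒχ. By part (b), χ−v has a limit $\chi_0$ and equals the solution ζ with that seed. So the branch has a seed, and it solves Eq.3.1 with Y and Z flat.

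Finally, let (u,v) and (ũ,ṽ) be two such solutions with the same seed. Subtract their equations. The functions $\rho S_i$ have bounded derivatives in Y and Z, and the second derivatives of ũ and ṽ are bounded. Consequently

$$\mathcal D:=\rho^{-2}E_0[u-\tilde u]+E_0[v-\tilde v]$$

satisfies 𝒟′≤C𝒟 for small t. Since 𝒟→0 as t↓0, we get 𝒟=0. This proves (i) and completes the proof of Theorem 1. ∎

**Proof of the Corollary.** Near p, write the given solution in the form of Eq.1.5 over a ball. Embed the ball in S³, and extend N and $\gamma_t$ smoothly from a smaller ball around p. The extension need not solve Einstein's equations. In Eq.3.1 replace Q by Q−Q(t,x,0), which changes nothing over the smaller ball.

The Lemma, the estimates and the localization argument apply unchanged with seed $\delta_p$. They give a solution of Eq.3.1 supported in J⁺(p), and for small t this set lies over the smaller ball. The vector W is supported there too. It satisfies its homogeneous wave equation, and so it vanishes. Restricting to the smaller ball gives the required solution. ∎

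## Section 4: Universes that Inflate and Return

The branches of Ref.1 inflate and then return to $V_k$. I shall now show that smooth branches can do the same. Consider Lagrangians of the form

$$|g|^{1/2}\left[R-G_{AB}(\Phi)\,\partial^a\Phi^A\partial_a\Phi^B-2U(\Phi)\right],\qquad \Phi=(\varphi,\xi). \tag*{Eq.4.1}$$

**Theorem 2.** *For each k>0 there is a smooth Lagrangian of this form that equals Eq.1.3, with κ=U=2k, for φ≤1. It has U>0 everywhere, and G is positive definite for φ≠0. It admits a C^∞ solution on T(ℝ)×S³ whose metric is generated by the Cofinsler function of Eq.1.2. Each branch is $V_k$ both for t≤1 and after a finite time $t_c$. In between, it has a phase with scale factor proportional to $e^{\beta t}$, for a fixed β>0, and a mirror-image contracting phase. The duration of the expanding phase takes every sufficiently large value as the branch varies.*

To fit G and U to the histories I use the familiar reconstruction and Hamilton–Jacobi methods (Ellis and Madsen, Ref.18; Salopek and Bond, Ref.19). The point of the theorem is that all of these histories issue smoothly from one past.

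**Proof.** Let θ be smooth and nondecreasing, with θ=0 on (−∞,0] and θ=1 on [1,∞). Choose 0<β<1/6 so small that $\beta\max\theta'<ke^{-2\beta}$. Write H:=ȧ/a. For a parameter τ>2, define a(t) by a=1 for t≤1 and

$$H=\beta\theta(t-1)\quad(t\le2),\qquad \dot H=-\theta(t-\tau)\left(3H^2+ka^{-2}\right)\quad(t\ge2).$$

Thus H=β on [2,τ]. On [τ,τ+1], H falls by at most $3\beta^2+ke^{-2\beta(\tau-2)}$. This is less than β once τ exceeds some $\tau_0>2$.

After τ+1 we have $d^2(a^3)/dt^2=-3ka$, which is at most −3k while H≥0. So H reaches a first zero at a time $t_m>\tau+1$. Since Ḣ<0 there, $t_m$ depends smoothly on τ.

For $t>t_m$ put $a(t):=a(2t_m-t)$. Near $t_m$ the differential equation is autonomous and invariant under this reflection, so a is smooth in (t,τ). It equals 1 for $t\ge t_c:=2t_m-1$. By construction, at all times,

$$ka^{-2}-\dot H>0,\qquad \dot H+3H^2+2ka^{-2}>0. \tag*{Eq.4.2}$$

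Label the branches by σ∈ℝ, with $\tau=\tau_0+e^\sigma$. On branch σ put

$$\varphi:=\int_0^ta\,dt,\qquad \xi:=\sigma e^{-1/\varphi}\ \ (t>0),\qquad \xi:=0\ \ (t\le0).$$

These fields are smooth, and χ=σ for t>0. Since φ′=a, Eq.1.2 generates the metric. Since a≥1, we can express a as a smooth function A(φ,χ) on the half-plane φ>0. Then $H=A_\varphi$ and $\dot H=AA_{\varphi\varphi}$.

On this half-plane define, in the coordinates (φ,χ),

$$G_{\varphi\varphi}:=\frac{2k}{A^4}-\frac{2A_{\varphi\varphi}}{A},\qquad G_{\varphi\chi}:=-\frac{2A_{\varphi\chi}}{A},\qquad G_{\chi\chi}:=w(\varphi)+\frac{G_{\varphi\chi}^2}{G_{\varphi\varphi}},$$

$$U:=AA_{\varphi\varphi}+3A_\varphi^2+2kA^{-2}. \tag*{Eq.4.3}$$

By Eq.4.2, $G_{\varphi\varphi}$ and U are positive. Also $\det G=wG_{\varphi\varphi}>0$. For 0<φ≤1 we have A=1, and Eq.4.3 reduces to Eq.1.3. The Lagrangian therefore extends smoothly to the whole (φ,ξ) plane.

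The Einstein equations for our ansatz are

$$G_{\varphi\varphi}\dot\varphi^2=2ka^{-2}-2\dot H,\qquad U=\dot H+3H^2+2ka^{-2},$$

and both hold by Eq.4.3. The χ equation is

$$a^{-3}\frac{d}{dt}\left(a^3G_{\varphi\chi}\dot\varphi\right)=\tfrac12\,\partial_\chi G_{\varphi\varphi}\,\dot\varphi^2-\partial_\chi U .$$

Using $d/dt=A\,\partial_\varphi$, we find that each side equals $-2AA_{\varphi\varphi\chi}-6A_\varphi A_{\varphi\chi}$. The φ equation follows from the Bianchi identity, because $\dot\varphi\ne0$. For t≤0 the fields are those of the background. ∎

Theorem 1(i) and (ii) apply to this Lagrangian as well, since they concern small values of φ. The branches just constructed are those with constant seeds.

## Section 5: Would a Milder Degeneracy Suffice?

The kinetic term of ξ in Ref.1 carries a factor φ², while mine carries φ⁴. I shall show that the higher power is needed.

Say that a Lagrangian of the form of Eq.4.1 has *degeneracy r* if U is smooth and

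$$G=\tilde G_{11}\,d\varphi^2+2\tilde G_{12}\,\varphi^r\,d\varphi\,d\xi+\tilde G_{22}\,\varphi^{2r}d\xi^2 ,$$

where $\tilde G(\varphi,\xi)$ is smooth and positive definite. Eq.1.3 has r=2, with $\tilde G_{11}=\kappa+\xi^2$, $\tilde G_{12}=-\xi$ and $\tilde G_{22}=1$.

**Theorem 3.** *Let r be 0 or 1. Suppose two smooth solutions on I×Σ agree for t≤0, where φ=t and dt is timelike. Then they are equivalent.*

**Proof.** Call the first metric $g_0$, and put the second solution in the gauge W=0 as in Section 3. The difference of the two solutions is then flat.

For t>0 use the field coordinates (φ,η), with $\eta:=\varphi^r\xi$. When r=1 we have φdξ=dη−ξdφ. So for either value of r, the components of G form a positive definite matrix that depends smoothly on (φ,ξ).

Each derivative with respect to φ or η costs at most one factor of 1/φ while ξ is bounded. Along the straight segment joining the two solutions in these coordinates, φ is comparable to t and $\eta/\varphi^r$ is bounded. Hence the Christoffel symbols of G and the first derivatives of U are $O(t^{-1})$, and their first derivatives are $O(t^{-2})$.

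Both φ and η have bounded spacetime derivatives. Let z be the difference of the triples (g,φ,η). Subtracting the reduced Einstein and sigma-model equations gives

$$|\mathcal P_gz|\le C\left(t^{-1}|\partial z|+t^{-2}|z|\right).$$

Therefore

$$E:=\int_\Sigma\left(|z_t|^2+\alpha^{ij}D_iz\cdot D_jz+t^{-2}|z|^2\right)$$

satisfies $E'\le C_1E/t$ for small t. Thus $t^{-C_1}E$ is nonincreasing. Since z is flat, this quantity tends to zero as t↓0. Hence z=0. ∎

So r=2 is the smallest degeneracy at which smooth branching can occur, and Theorem 1 shows that it does occur there.

## Section 6: Concluding Remarks

In Ref.1 the branches are homogeneous, all of space splits at once, and the transitions are imposed on the solutions. Here the field equations hold throughout the transition and determine the possible tempered branches. They allow an infinite-dimensional family, without symmetry, whose members can begin on any closed subset of Σ. By Theorem 2, inflation and the return to $V_k$ can be retained, with the same Cofinsler function and without violating the dominant energy condition.

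Several limitations should be stated. The kinetic matrix degenerates at φ=0, and Theorem 3 shows that this is unavoidable in the class considered. The common past has ξ=0 exactly, and I make no claim that the branching survives perturbations of that past. I have classified the tempered branches, but not all smooth ones. The inhomogeneous branches are constructed for a finite time, which can be any time in I if the seed is small, and I have not determined their ultimate fate. The Lagrangian of Theorem 2 was fitted to its histories.

Lastly, the equations assign no probabilities to the seeds. The proposals of Ref.1 on populating the branches and quantizing space are not addressed here.
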